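\documentclass[pra,onecolumn,amsmath,amssymb]{revtex4}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{Sharp Critical Velocity for Alternating Vortex Dipoles in a Bose-Einstein
Condensate Driven by a Wide Oscillating Potential}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that an oscillating Gaussian potential repeatedly nucleates vortex dipoles from the
ground state of the two-dimensional Gross-Pitaevskii equation, and that their impulses reverse
from one stroke to the next. The result holds for every repulsive interaction strength and every
harmonic trap, with the motion along the weak axis, when the potential is wide and high and is
driven near a radial resonance. In this limit we find the exact critical velocity as a function
of frequency, and the exact nucleation time. The critical Mach number tends to zero. In a
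circular trap a stronger drive produces any prescribed number of dipoles, which reverse their
charges by passing through dark solitons.
\end{abstract}

\maketitle

\section{INTRODUCTION}

Nucleation of quantized vortices is one of the basic ways in which a moving object disturbs a
superfluid. In an atomic Bose-Einstein condensate the object can be a laser beam, and the process
is described by the Gross-Pitaevskii (GP) equation. Uniform motion produces vortex dipoles above a
critical velocity, as seen in simulations \cite{Frisch} and experiments \cite{Neely}.

Fujimoto and Tsubota \cite{FT10} simulated a trapped condensate with an oscillating Gaussian
potential. They found a succession of dipoles with alternating impulses, and conversions between
dipoles and solitons, and they raised the question of how the critical velocity depends on
frequency. Their next paper \cite{FT11} gave a numerical phase diagram, proposed an expression for
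the critical velocity, and reported that the nucleation time diverges near the threshold. Lim
{\it et al.} \cite{Lim} measured thresholds for an oscillating obstacle and described them by a
phenomenological model. Steady flows near the threshold have been computed in detail
\cite{Kunimi,Geracitano}. On the mathematical side there are steady solutions with vortices near
an obstacle \cite{LinWei}, vortex reconnections for specially constructed initial data
\cite{Enciso}, and analyses of the schemes used to simulate nucleation \cite{Chauleur}. We know of
no proof that the oscillating potential nucleates dipoles from the ground state, and of no
derivation of its critical velocity from the GP equation.

We give both for the equation, the initial condition and the sinusoidal motion of
Ref.~\cite{FT10}. The trap and the interaction strength are arbitrary, so they may have the values
used there. First, we prove that above a threshold a new dipole appears in the bulk on each of
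arbitrarily many successive strokes, with alternating impulse. Second, we show that the threshold
is asymptotically sharp and find its dependence on frequency. Third, we obtain the nucleation time
and identify a range in which it diverges logarithmically. Fourth, we describe explicitly a cycle
between dipoles and dark solitons in a circular trap.

The restriction is on the Gaussian. We take it so wide and high that it presses the condensate
into a thin ring or two thin arcs. Nucleation is then caused by a resonance. Shedding from a narrow
potential, such as the one simulated in Ref.~\cite{FT10}, is not covered.

Several ingredients are known. Nonlinear two-mode equations for a resonantly driven condensate,
and their critical behavior, are due to Yukalov, Yukalova, and Bagnato \cite{Yukalov}. They have
the form of the self-trapping equations of a Josephson junction \cite{Smerzi}. B\"ucker
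{\it et al.} \cite{Bucker} excited the first transverse mode of an anharmonic waveguide by shaking
it. Averaging and dimension reduction under strong confinement were justified in
Refs.~\cite{BCM,MR}. Here the Gaussian itself supplies the confinement and the anharmonicity, and
the vortices come from the variation of the two-mode dynamics along the condensate. We control the
error pointwise, which allows us both to prove and to exclude zeros of the true wavefunction.

Section II sets up the model and the scaling. Section III states the results. In Section IV we
deduce the elementary processes from an approximation theorem, which is proved in Section V.
Section VI concludes.

\section{THE MODEL AND SCALING}

We use units with $\hbar=m=\omega_x=1$, put $\lambda=\omega_y/\omega_x\ge1$, and absorb the
particle number into $g>0$. The wavefunction has norm one and obeys
\begin{equation}
i\psi_t=\Big[-\tfrac12\nabla^2+\tfrac12(x^2+\lambda^2y^2)
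+V_0e^{-[(x-x_0)^2+y^2]/d^2}+g|\psi|^2\Big]\psi,\qquad x_0=\epsilon\sin\omega t .
\label{GP}
\end{equation}
At $t=0$ it is the positive ground state. This state is unique \cite{LSY}, and hence even in $x$
and $y$. The solution is global, smooth and rapidly decaying \cite{Carles}, and it stays even
in $y$.

The function $r^2/2+V_0e^{-r^2/d^2}$ is smallest at the radius $R$ given by
$V_0e^{-R^2/d^2}=d^2/2$. In place of $V_0$ and $d$ we use
\[
\sigma=d^2/R^2,\qquad h=\sqrt8\,R/d^3 ,
\]
so that $d^4=8/(h^2\sigma)$ and $V_0=\frac12d^2e^{1/\sigma}$. We let $\sigma\to0$ with $h$, $g$ and
$\lambda$ fixed. Define
\[
\eta=\sigma\quad(\lambda=1),\qquad \eta=\sigma^{1/3}\quad(\lambda>1).
\]
From now on lengths are measured in $\ell=d^2/2R$ and energies in $\mathcal E=d^2/2$. With polar
coordinates $(r,\theta)$ we set
\[
\zeta=\frac{r^2-R^2}{d^2},\quad Y=\frac{2\eta}{\sigma}\theta,\quad \tau=\mathcal Et,\quad
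s=\eta\tau,\quad \psi=\frac{\sqrt\eta}{\ell}\,e^{-i(R^2+d^2)t/2}\,u .
\]
The norm $\|u\|^2=\iint|u|^2d\zeta\,dY$ equals one. It is $\eta$ times the squared Cartesian $L^2$
norm. Equation (\ref{GP}) becomes, without approximation,
\begin{equation}
iu_\tau=\mathcal Hu+\eta\gamma|u|^2u,\qquad
\mathcal H=-\tfrac{h^2}{2}\nabla^2+\zeta-1+\mathcal G+\eta JP,
\label{scaled}
\end{equation}
where $\gamma=gh^2$, $J=1+\sigma\zeta$, $X=x_0/\ell$, and
\[
\nabla^2=\partial_\zeta J\partial_\zeta+\frac{\eta^2}{J}\partial_Y^2,\qquad
\mathcal G=e^{-\zeta+\sqrt J\,X\cos\theta-\sigma X^2/4},\qquad
P=\frac{\lambda^2-1}{\sigma\eta}\sin^2\theta .
\]

The limiting radial operator is
\[
H_0=-\tfrac{h^2}{2}\partial_\zeta^2+T,\qquad T=\zeta-1+e^{-\zeta}.
\]
Let $E_j$ and $\chi_j$ be its eigenvalues and real normalized eigenfunctions, with $\chi_0>0$ and
with $\chi_1>0$ to the right of its node. The ratio $q=\chi_1/\chi_0$ has $q'>0$, because
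$(\chi_0^2q')'=-2h^{-2}(E_1-E_0)\chi_0\chi_1$. We need the constants
\begin{gather*}
F=-\int\chi_0\chi_1e^{-\zeta}d\zeta>0,\qquad I_{jk}=\int\chi_j^2\chi_k^2\,d\zeta,\qquad
c_j=\frac{h^2}{2}\int\zeta\,\chi_j'^2\,d\zeta,\\
\Lambda_1=\gamma(2I_{01}-I_{00}),\qquad \Lambda_2=\gamma(4I_{01}-I_{00}-I_{11}).
\end{gather*}
We fix any $h$ with the following property.
\begin{quote}
(H) The number $2E_1-E_0$ is not an eigenvalue of $H_0$, $\Lambda_2>0$, and $q$ takes both values
$\pm\sqrt2$.
\end{quote}
Every sufficiently small $h$ qualifies. Indeed, in a single nondegenerate well the low eigenvalues
have the asymptotic expansions given by perturbation theory, and the rescaled eigenfunctions tend
to Hermite functions \cite{HS}. For $T=\zeta^2/2-\zeta^3/6+\zeta^4/24-\cdots$ this gives
$E_j\sim h(j+\frac12)$ and
\begin{equation}
E_2-2E_1+E_0\sim-\frac{h^2}{12},\quad \frac{I_{01}}{I_{00}}\to\frac12,\quad
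\frac{I_{11}}{I_{00}}\to\frac34,\quad F\sim\sqrt{\frac h2},\quad q(\sqrt h\,\xi)\to\sqrt2\,\xi .
\label{smallh}
\end{equation}

The amplitude and frequency are described by fixed numbers $\beta>0$ and $\Delta\in\mathbb R$:
\begin{equation}
\epsilon=\ell\eta\beta,\qquad \omega=\omega_1+\mathcal E\eta\Delta,\qquad
\omega_1=\mathcal E\,[E_1-E_0+\sigma(c_1-c_0)].
\label{drive}
\end{equation}
We write $\kappa_0=\beta F/2$. A bounded interval of the slow time $s$ contains a number of periods
of order $1/\eta$.

The limiting line density $n(Y)$ is the constant $1/4\pi$ for $\lambda=1$. For $\lambda>1$ it
consists of two equal arcs around $\theta=0$ and $\theta=\pi$, with total mass one. With $Y$
measured from the middle of an arc,
\[
n=\frac{(\mu_1-\nu Y^2)_+}{\gamma I_{00}},\qquad \nu=\frac{\lambda^2-1}{4},
\]
where the mass fixes $\mu_1$. To separate ordinary vortices from ghost vortices in dilute regions,
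we define the bulk as
\[
\mathcal B=\{\,|q(\zeta)|\le\sqrt2,\ n(Y)\ge\tfrac12\max n\,\}.
\]
For small $h$ the first condition describes the classically allowed region of the radial well. The
initial density in $\mathcal B$ is then at least about $1/(2e)$ of its peak.

A vortex of charge $\pm1$ in $\mathcal B$ means a small disc in $\mathcal B$ on whose boundary
$\psi$ does not vanish and its phase winds by $\pm2\pi$. A dipole is a vortex in $y>0$ together
with its mirror image. Its impulse is along $x$ and has the sign of the upper charge. Stroke $j$ is
the time interval $|\omega t-j\pi|\le\pi/2$, during which the potential moves in the direction
$(-1)^j$.

\section{WHOLE DYNAMICS}

We call a ray of fixed $\theta$ a column. To each column we attach the equations
\begin{equation}
\frac{da}{ds}=-\kappa b,\qquad \frac{db}{ds}=\kappa a+i(\delta+\Lambda|b|^2)b,\qquad
a(0)=1,\quad b(0)=0,
\label{column}
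\end{equation}
with $\kappa=\kappa_0\cos\theta$, $\delta=\Delta-\Lambda_1n$ and $\Lambda=\Lambda_2n$. On the ring
the columns differ through $\kappa$. On the arcs $\kappa\to\pm\kappa_0$, and they differ
through $n$.

\begin{theorem}\label{approx}
Let $\lambda\ge1$, $g>0$, and let $h$ satisfy {\rm (H)}. For every $S>0$, as $\sigma\to0$,
\begin{equation}
u=e^{i\alpha}\sqrt n\,\big[a\chi_0-b\chi_1e^{-i\omega t}\big]+o(1)
\label{main}
\end{equation}
uniformly in space and for $0\le s\le S$. Here $\alpha$ is a continuous real function of $t$ and
of $\theta$ modulo $2\pi$.
\end{theorem}

In particular the squared sound speed $g\max|\psi|^2$ is of order $\mathcal E\eta$, while
$(\epsilon\omega)^2$ is of order $\mathcal E\eta^2$. The Mach number of the potential is therefore
of order $\sqrt\eta$.

Define
\begin{gather}
Q(p)=4\kappa^2p(1-p)-p^2\big(\delta+\tfrac12\Lambda p\big)^2,\nonumber\\
\kappa_c=\frac12\min_n\max_{0\le p\le1/3}\sqrt{\frac{p}{1-p}}\;\big|\delta+\tfrac12\Lambda p\big|,
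\qquad
s_*=\min_n\int_0^{1/3}\frac{dp}{\sqrt{Q(p)}}\bigg|_{\kappa=\kappa_0}.
\label{kc}
\end{gather}
The minima run over the values of $n$ in $\mathcal B$. The integral is taken to be infinite if $Q$
has a zero in $(0,1/3)$. Since $\Lambda>0$, we have $\kappa_c>0$ for every $\Delta$.

\begin{theorem}\label{threshold}
Under the same assumptions, the following statements hold for all sufficiently small $\sigma$.
How small $\sigma$ must be depends on the fixed parameters and on $S$ or $I$.

{\rm (a)} If $\kappa_0<\kappa_c$ and $S>0$ is arbitrary, $\psi$ has no zero in $\mathcal B$ for
$0\le s\le S$.

{\rm (b)} If $\kappa_0>\kappa_c$, then $s_*$ is finite, and the conclusion of {\rm (a)} holds for
each $S<s_*$.

{\rm (c)} If $\kappa_0>\kappa_c$, every interval $(s_*,s')$ contains an open interval $I$,
independent of $\sigma$, with this property. In every stroke $j$ during which $s\in I$, $\psi$ has
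no zero in $\mathcal B$ at the beginning or at the end, and $\mathcal B$ contains a dipole at an
intermediate time. The upper charge of this dipole is $(-1)^j$ times a sign independent of $j$.
\end{theorem}

The number of strokes in (c) tends to infinity like $1/\eta$. The critical velocity and the
nucleation time are thus
\begin{equation}
v_c=\frac{2\ell\eta\,\omega}{F}\,\kappa_c ,\qquad t_*=\frac{s_*}{\mathcal E\eta}.
\label{vc}
\end{equation}
For small $h$, Eq.~(\ref{smallh}) makes the first formula elementary. With units restored,
\begin{equation}
v_c\simeq\sqrt{\frac{2\hbar}{m\omega_r}}\;\min_{U}\max_{0\le p\le1/3}
\sqrt{\frac{p}{1-p}}\;\Big|\omega-\omega_1+\frac{Up}{8\hbar}\Big| .
\label{vcphys}
\end{equation}
Here $\omega_r=\sqrt2\,\omega_xR/d$ is the radial frequency, and $U=\mathcal E\eta\gamma I_{00}n$
is the initial mean-field energy per atom in a bulk column. The relative error tends to zero when
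$\sigma\to0$ and then $h\to0$. For $\omega\ge\omega_1$ the formula reads
$v_c\simeq\sqrt{\hbar/m\omega_r}\,(\omega-\omega_1+U_{\min}/24\hbar)$. It is the interaction that
keeps the threshold positive at resonance.

A stronger drive produces many dipoles and converts them to solitons and back. As in
Ref.~\cite{FT10}, we recognize a dark soliton as a line of low density with a phase jump close
to $\pi$.

\begin{corollary}\label{synergy}
Let $\lambda=1$ and $A=\kappa_0s$. As $\sigma\to0$ and then $\beta\to\infty$, uniformly for
bounded $A$,
\begin{equation}
u=e^{i\alpha}\sqrt n\,\big[\cos(A\cos\theta)\,\chi_0-\sin(A\cos\theta)\,\chi_1e^{-i\omega t}\big]
+o(1).
\label{strong}
\end{equation}
If $\sin\omega t$ and $\cos A$ stay away from zero, $\mathcal B$ contains
$2\lfloor A/\pi+1/2\rfloor$ dipoles, all with upper charge $-\,{\rm sgn}\sin\omega t$. When
$\sin\omega t=0$, dark solitons pass through the positions of these vortices.
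\end{corollary}

\section{ELEMENTARY PROCESSES}

We now deduce Theorem \ref{threshold} and Corollary \ref{synergy} from Theorem \ref{approx}. Let
$\Psi$ be the bracket in Eq.~(\ref{main}), with $\kappa=\pm\kappa_0$ on the arcs. We regard it as a
function of $\zeta$, $Y$, $s$ and the phase $\omega t$ modulo $2\pi$. It does not depend on
$\sigma$. If $\Psi$ has no zero on a compact set of these variables over $\mathcal B$, uniform
convergence shows that $\psi$ has none there for small $\sigma$. The two functions then also have
the same winding number on any loop in that set.

\subsection{Threshold and nucleation time}

Put $p=|b|^2$ and $z=\bar ab$. Equation (\ref{column}) conserves $|a|^2+|b|^2=1$ and gives
\[
p_s=2\kappa\,{\rm Re}\,z,\qquad z_s=\kappa(1-2p)+i(\delta+\Lambda p)z .
\]
We integrate the imaginary part of the second equation and use $|z|^2=p(1-p)$. The result is
\begin{equation}
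2\kappa\,{\rm Im}\,z=p\big(\delta+\tfrac12\Lambda p\big),\qquad p_s^2=Q(p).
\label{first}
\end{equation}
For $\kappa\ne0$, $p$ starts as $\kappa^2s^2$ and increases as long as $Q(p)>0$. For $\kappa=0$ it
stays zero.

The function $\Psi$ vanishes exactly where
\begin{equation}
q(\zeta)=(a/b)\,e^{i\omega t}.
\label{zero}
\end{equation}
This forces $p=1/(1+q^2)$. Zeros therefore come in from the dilute flanks as $p$ grows, and a zero
in $\mathcal B$ requires $p\ge1/3$.

If $\kappa_0<\kappa_c$, then in every bulk column $Q$ is negative somewhere in $(0,1/3]$. Hence
$p<1/3$ for all $s$, which proves (a). If $\kappa_0>\kappa_c$, there is a bulk column with
$\kappa=\kappa_0$ and some density $n_c$ in which $Q>0$ on $(0,1/3]$, so $s_*$ is finite. The
integral in Eq.~(\ref{kc}) is the first time at which $p=1/3$, and it decreases strictly with
$|\kappa|$. Thus $p<1/3$ throughout the bulk for $s<s_*$, which proves (b).

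The nucleation time can diverge at the threshold. Take $\lambda=1$ and suppose that
$w=-2\delta/\Lambda$ lies in $[1/3,7/9)$. The function maximized in Eq.~(\ref{kc}) has logarithmic
derivative
\[
\frac{w-3p+2p^2}{2p(1-p)(w-p)} .
\]
It therefore has a nondegenerate maximum at the point $p_m\in(0,1/3)$ where $3p_m-2p_m^2=w$. Near
that point $Q$ is comparable to $(\kappa_0-\kappa_c)+(p-p_m)^2$. It follows that $s_*$ diverges
like $\ln[1/(\kappa_0-\kappa_c)]$. In this range a small change in the radial boundary of
$\mathcal B$ does not change $\kappa_c$.

\subsection{Absence of vortices at the turning points}

Let $\kappa_0>\kappa_c$. We claim that every bulk column which reaches $p=1/3$ at time $s_*$ has
$Q(1/3)>0$. On the ring these are the columns with $|\kappa|=\kappa_0$, and the claim follows from
$\kappa_0>\kappa_c$.

On the arcs, suppose that such a column has density $n_1$ and $Q(1/3)=0$. The zero is simple,
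because the arrival time is finite. Since $Q$ is concave in $n$, the column with density
$(1-\varepsilon)n_1+\varepsilon n_c$ has
\[
Q\ge(1-\varepsilon)\,Q|_{n_1}+\varepsilon\,Q|_{n_c}.
\]
The factor $1-\varepsilon$ lengthens the arrival time by $O(\varepsilon)$. The second term shortens
it by at least a positive multiple of $\sqrt\varepsilon$, through the range
$1/3-\varepsilon<p<1/3$. This contradicts the minimality of $s_*$ and proves the claim.

These columns thus have ${\rm Re}\,z\ne0$ at $s_*$. By compactness there is $s_1>s_*$ such that,
for $s\le s_1$, every bulk column with $p\ge1/3$ has $p<1$ and $p_s=2\kappa\,{\rm Re}\,z>0$. At a
turning point $e^{i\omega t}=\pm i$, and Eq.~(\ref{zero}) would require ${\rm Re}\,z=0$. Hence
$\mathcal B$ contains no zero at any turning point with $s\le s_1$.

\subsection{Nucleation of alternating dipoles}

A zero of $\Psi$ is a vortex if $\Theta=\arg z$ varies from column to column. We show that it does.
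Let $\partial$ mean $\partial/\partial\kappa$ on the ring and $\partial/\partial n$ on the arcs.
The function ${\rm Im}(\bar z\,\partial z)=|z|^2\partial\Theta$ is real analytic for all real
values of $s$ and of this parameter. If it vanished on an open set, it would vanish identically.
We exclude this by means of Eq.~(\ref{first}), in the form
\[
\sin\Theta=\frac1{2\kappa}\sqrt{\frac p{1-p}}\;\big(\delta+\tfrac12\Lambda p\big),\qquad\kappa>0 .
\]

For small $s$ we have $p=\kappa^2s^2[1-(\kappa^2/3+\delta^2/12)s^2+O(s^4)]$, and so
\[
\sin\Theta=\frac{\delta s}2+\Big(\frac{\Lambda\kappa^2}4+\frac{\delta\kappa^2}6
-\frac{\delta^3}{48}\Big)s^3+O(s^5).
\]
On the arcs, independence of $n$ would make first $\delta$ and then $\Lambda$ independent of $n$.
This contradicts $\Lambda_2>0$.

On the ring, independence of $\kappa$ would give $s^{-1}\sin\Theta\to\delta/2$ also when $s\to0$
with $\kappa s=A\in(0,\pi/2)$ fixed. In this limit $p\to\sin^2A$, so we would have
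\[
\frac{\tan A}{A}\big(\delta+\tfrac12\Lambda\sin^2A\big)=\delta\qquad(0<A<\pi/2).
\]
Letting $A\to\pi/2$ forces $\delta=-\Lambda/2$. The left side then tends to zero, whereas
$\delta\neq0$. This is again a contradiction.

Now consider the pairs $(s,Y)$ with $s_*<s<\min(s_1,s')$ and $p>1/3$, where $Y>0$ labels an
interior bulk column in $x>0$. They form a nonempty open set, on which the column parameter has
nonzero derivative in $Y$. We can therefore choose $(s_0,Y_0)$ in this set with $\Theta_Y\ne0$.
Since ${\rm Re}\,z>0$ there, we may take $\Theta_0=\Theta(s_0,Y_0)$ in $(-\pi/2,\pi/2)$.

The phase $\omega t=\Theta_0+j\pi$ lies inside stroke $j$. At this phase and at $s=s_0$,
Eq.~(\ref{zero}) has the solution
\[
Y=Y_0,\qquad q(\zeta)=(-1)^j|a/b| .
\]
It lies in the interior of $\mathcal B$, because $|a/b|<\sqrt2$. Near this point $\Psi$ is a
nonvanishing factor times $q-|a/b|e^{i(\omega t-\Theta)}$. The Jacobian of the latter with respect
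to the positively oriented coordinates $(\zeta,Y)$ is
\[
(-1)^j\,q'\,|a/b|\,\Theta_Y .
\]
The zero thus has charge $(-1)^j\,{\rm sgn}\,\Theta_Y$. The winding number on a small surrounding
loop is unchanged for $s$ in a short interval $I$ around $s_0$. Only two loops are needed, one for
each parity of $j$. Mirror symmetry supplies the partner vortex. Together with Section IV\,B, this
proves (c).

\subsection{Conversion between dipoles and solitons}

When $A=\kappa_0s$ is used as the time variable, the terms with $\delta$ and $\Lambda$ in
Eq.~(\ref{column}) are of order $1/\beta$. Hence $a\to\cos(A\cos\theta)$ and
$b\to\sin(A\cos\theta)$, which gives Eq.~(\ref{strong}).

For $\sin\omega t\ne0$ the bracket in Eq.~(\ref{strong}) vanishes exactly where $q=0$ and
$A\cos\theta\in\pi(\mathbb Z+\frac12)$. If $\cos A\neq0$, there are $2\lfloor A/\pi+1/2\rfloor$
such points in $y>0$. At each of them the Jacobian of $q-\cot(A\cos\theta)e^{i\omega t}$ with
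respect to $(\zeta,\theta)$ is $-q'A\sin\theta\sin\omega t$. This gives the stated charges.

For $\sin\omega t=0$ the bracket is real. It changes sign across the curves
$q(\zeta)=\cos\omega t\,\cot(A\cos\theta)$, which contain the same points. In $\mathcal B$ the true
density is $o(1)$ on these curves, and the phase difference between fixed points on their two
sides in a column is $\pi+o(1)$. This proves Corollary \ref{synergy}.

Thus two new dipoles appear on the axis whenever $A$ passes an odd multiple of $\pi/2$. Their
members separate and migrate along the ring. Twice in each period they stretch into solitons and
return with reversed charges.

\section{VALIDITY OF THE COLUMN EQUATIONS}

It remains to prove Theorem \ref{approx}. Constants $C$ do not depend on $\sigma$.

Let $\mathcal S$ be the space of smooth functions of $\zeta$ all of whose derivatives decay faster
than any exponential. Because $T\to\infty$ at both ends, the usual weighted estimates show that
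$\chi_j\in\mathcal S$ and that the reduced resolvents of $H_0$ preserve $\mathcal S$. We multiply
every such function by a smooth cutoff that equals one for $|\sigma\zeta|\le1/4$ and vanishes for
$|\sigma\zeta|\ge1/2$. This removes the coordinate singularity at $r=0$. The resulting errors are
smaller than every power of $\sigma$, and we do not display the cutoff.

\subsection{The ground state}

Let $\phi=u|_{\tau=0}$. It satisfies $L\phi=0$, where $L=\mathcal H(0)+\eta\gamma\phi^2-\mu$ and
$\mu$ is the scaled chemical potential.

\begin{lemma}\label{ground}
We have $\mu=E_0+O(\eta)$. There is a real function $f(Y)$, supported where $\eta P\le2$, such that
$f-\sqrt n\to0$ uniformly and
\[
\|\phi-f\chi_0\|\le C\eta,\qquad \|P^kf\|\le C_k\quad(k\ge0),\qquad \|f''\|=o(\eta^{-1/2}).
\]
\end{lemma}

\noindent{\it Proof.}
{\it Energy.} Let $H_\sigma=-\frac{h^2}2\partial_\zeta J\partial_\zeta+T$ be the exact radial
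operator. Dirichlet--Neumann bracketing on a large interval shows that its two lowest eigenvalues
tend to $E_0$ and $E_1$. Since $(H_\sigma-E_0)\chi_0=O(\sigma)$, its lowest eigenpair is
$(E_0,\chi_0)+O(\sigma)$.

As a trial state we take $\chi_0$ times a smooth approximation of $\sqrt n$. This bounds the ground
state energy by
\[
E_0+C\sigma+\eta[\mathcal F(n)+o(1)],\qquad
\mathcal F(n)=\int\big(\nu Y^2n+\tfrac12\gamma I_{00}n^2\big)dY,
\]
where the integral covers the ring or both arcs. The radial energy alone is at least
$E_0-C\sigma$. Hence $\|\phi^2\|\le C$ and $\mu=E_0+O(\eta)$. With $f=\int\phi\chi_0\,d\zeta$, the
radial gap also gives $\|\phi-f\chi_0\|\to0$.

{\it Decay.} For a real weight $W$, the equation $L\phi=0$ implies
\begin{equation}
\langle W\phi,LW\phi\rangle=\tfrac{h^2}2\|\phi\nabla W\|^2 .
\label{weight}
\end{equation}
The choice $W=\cosh k\zeta$ gives $\|e^{k|\zeta|}\phi\|+\|e^{k|\zeta|}\nabla\phi\|\le C_k$. We may
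therefore apply the cutoff to $\phi$ as well. Next, $JP$ is $\nu\eta^2$ times the square of the
scaled Cartesian coordinate $y$. So $W=(1+JP)^{k/2}$ satisfies $|\nabla W|\le C_k\eta W$. Since
$L\ge\eta(JP-C)$, Eq.~(\ref{weight}) gives $\|\sqrt{JP}\,W\phi\|\le C_k\|W\phi\|$. By induction all
moments of $JP$ are bounded, and hence $\|P^kf\|\le C_k$.

{\it Tangential derivatives.} For $\lambda=1$, uniqueness makes $\phi$ independent of $Y$. Let
$\lambda>1$. The bounds above show that every weak $L^2$ limit of $\phi^2$ on the arcs has the form
$\tilde n\chi_0^2$, where $\tilde n$ has total mass one. Lower semicontinuity and $\sigma=o(\eta)$
give $\mathcal F(\tilde n)\le\mathcal F(n)$. As $n$ is the unique minimizer, $\tilde n=n$.

Differentiating $L\phi=0$ in $Y$ gives $(L+2\eta\gamma\phi^2)\phi_Y=-\eta JP'\phi$. We pair this
with $\phi_Y$ and use Eq.~(\ref{weight}) with $W=\phi_Y/\phi$. Since $P''=2\nu\cos2\theta$,
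\begin{equation}
\frac{h^2}{2\eta}\|\phi\nabla(\phi_Y/\phi)\|^2+\frac\gamma2\|(\phi^2)_Y\|^2
=\frac12\langle\phi,JP''\phi\rangle\le\nu+o(1).
\label{identity}
\end{equation}
The lower limit of the second term is at least
\[
\tfrac12\gamma I_{00}\int n'^2dY=-\nu\int Yn'\,dY=\nu .
\]
The first term must therefore tend to zero. It contains
$\frac12h^2\eta\iint J^{-1}\phi^2[(\ln\phi)_{YY}]^2$, and integration by parts around a circle gives
\[
\int\phi^2[(\ln\phi)_{YY}]^2dY=\int\Big(\phi_{YY}^2+\frac{\phi_Y^4}{3\phi^2}\Big)dY .
\]
Thus $\|J^{-1/2}\phi_{YY}\|=o(\eta^{-1/2})$, and so $\|f''\|=o(\eta^{-1/2})$.

{\it Pointwise bounds.} For every $\lambda\ge1$ we now know that $\phi^2$ and $(\phi^2)_Y$ are
bounded in $L^2$. Hence $\sup_Y\int\phi^4d\zeta\le C$. At a maximum of $\phi$ we have $T\le\mu$,
and so $|\zeta|\le C$. On the Cartesian unit disc around that point, $\int\phi^4\le C$ and
$-\nabla^2\phi\le C\phi$. The mean value inequality gives $\phi\le C$.

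The equation for $\phi$, after the cutoff, now yields $\|(H_\sigma-E_0)\phi\|\le C\eta$. The radial
gap gives $\|\phi-f\chi_0\|\le C\eta$. Interpolating with the bound on the second derivative, we
get $\sup_Y\|\phi-f\chi_0\|_{L^2(d\zeta)}\le C\eta^{5/8}$. Therefore
$I_{00}f^2=\int\phi^2\chi_0^2\,d\zeta+o(1)$ uniformly. The last integral is bounded in $H^1(dY)$,
has bounded moments, and converges weakly to $I_{00}n$. It thus converges uniformly.

Finally we multiply $f$ by a smooth function of $\eta P$ that equals one below $1$ and zero above
$2$. By the moment bounds this changes $f$ in $L^2$ by less than any power of $\eta$. The other
estimates are preserved, because $|P'|\le C\sqrt P$ and $|P''|\le C$. $\square$

\subsection{An approximate solution}

Let $\Omega=\omega/\mathcal E$ and $\Omega_0=E_1-E_0$. We take
\[
u_a=e^{-iE_0\tau}\Big[fB_0\chi_0-fB_1\chi_1e^{-i\Omega\tau}
+\eta\sum_{k=-1}^{2}Z_ke^{-ik\Omega\tau}\Big],
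\]
with $B_j=B_j(s,Y)$ and $Z_k=Z_k(s,Y,\zeta)$. On profiles in $\mathcal S$,
\[
\mathcal H=H_0-\tfrac{\sigma h^2}2\partial_\zeta\zeta\partial_\zeta
+\eta\beta\cos\theta\,\sin\Omega\tau\;e^{-\zeta}+\eta JP
-\tfrac{h^2\eta^2}{2J}\partial_Y^2+O(\eta^2).
\]
We insert $u_a$ in Eq.~(\ref{scaled}) and leave the $\partial_Y^2$ term in the remainder. The terms
of order $\eta$ contain only the harmonics $k=-1,0,1,2$. They cancel if
\[
(H_0-E_0-k\Omega_0)Z_k=S_k,
\]
where the sources $S_k$ take values in $\mathcal S$. The operator is invertible for $k=-1$, and by
(H) also for $k=2$. For $k=0,1$ we need $S_k\perp\chi_k$. These two conditions are satisfied if
\begin{align*}
i\partial_sB_0&=\big[P+\tfrac\sigma\eta c_0+\gamma f^2(I_{00}|B_0|^2+2I_{01}|B_1|^2)\big]B_0
-i\kappa B_1,\\
i\partial_sB_1&=\big[P+\tfrac\sigma\eta c_0-\Delta
+\gamma f^2(2I_{01}|B_0|^2+I_{11}|B_1|^2)\big]B_1+i\kappa B_0 .
\end{align*}
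We solve these equations with initial value $(1,0)$. Removing the common phase generated by the
first bracket leaves Eq.~(\ref{column}), with $f^2$ in place of $n$. By Lemma \ref{ground}, $u_a$
therefore has the form (\ref{main}).

Each Fourier coefficient of $u_a$ equals $e^{-isP}f$ times a smooth $\mathcal S$-valued function of
$(s,f^2,\cos\theta)$. Its second derivative in $Y$ is bounded by a rapidly decaying function of
$\zeta$ times
\[
|f''|+f'^2+(1+\sqrt P)|f'|+(1+P)|f| .
\]
Integration by parts gives $\|f'^2\|\le3\|f\|_\infty\|f''\|$ and
$\|(1+\sqrt P)f'\|^2\le C(1+\|f''\|)$. Hence $\eta^2\|\partial_Y^2u_a\|=o(\eta^{3/2})$. All other
uncancelled terms are $O(\eta^2)$. Differentiation in $\tau$ preserves these bounds, because
$\eta P\le2$ on the support. For the same reason $u_a$ and $\partial_\tau u_a$ are uniformly
bounded. The residual $\varrho=i\partial_\tau u_a-\mathcal Hu_a-\eta\gamma|u_a|^2u_a$ thus obeys
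\begin{equation}
\|\varrho\|+\|\varrho_\tau\|=o(\eta^{3/2})\qquad(0\le s\le S).
\label{res}
\end{equation}

\subsection{The error}

Let $\mathcal V=\zeta-1+\mathcal G+\eta JP$ be the potential in $\mathcal H$. The formula for
$\mathcal G$ shows that, on the whole plane,
\[
|\mathcal G-e^{-\zeta}|+|\mathcal G_\tau|\le C\eta(1+T),\qquad \nabla^2\mathcal V\le C(1+T).
\]
In particular $\mathcal V+1\ge(1+T)/2$ for small $\eta$. For a smooth, rapidly decaying function
$w$, integration by parts gives
\[
\|(\mathcal H+1)w\|^2\ge\tfrac{h^4}4\|\nabla^2w\|^2+\|(\mathcal V+1)w\|^2
-\tfrac{h^2}2\langle w,(\nabla^2\mathcal V)w\rangle .
\]
It follows that
\begin{equation}
\|\nabla^2w\|+\|Tw\|\le C(\|\mathcal Hw\|+\|w\|).
\label{elliptic}
\end{equation}
In our normalization the planar Agmon inequality reads
\begin{equation}
\|w\|_\infty\le C\eta^{-1/2}\|w\|^{1/2}\|\nabla^2w\|^{1/2}.
\label{agmon}
\end{equation}

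Now let $w=u-u_a$ and $D=\|w\|+\|w_\tau\|$. Since $u_\tau=-i\mu\phi$ at $\tau=0$, Lemma
\ref{ground} gives $D(0)\le C\eta$. With $N=|u|^2u-|u_a|^2u_a$ we have
\begin{align*}
iw_\tau&=\mathcal Hw+\eta\gamma N-\varrho,\\
iw_{\tau\tau}&=\mathcal Hw_\tau+\mathcal G_\tau w+\eta\gamma N_\tau-\varrho_\tau .
\end{align*}
The functions $\phi$ and $u_a$ are uniformly bounded, so we can fix $M>\|w(0)\|_\infty$
independently of $\sigma$. As long as $\|w\|_\infty\le M$, we have $|N|\le C|w|$ and
$|N_\tau|\le C(|w|+|w_\tau|)$. The first equation and Eq.~(\ref{elliptic}) then give
\[
\|\nabla^2w\|+\|Tw\|\le CD+o(\eta^{3/2}).
\]
Hence $\|\mathcal G_\tau w\|\le C\eta D+o(\eta^{3/2})$. Because $\mathcal H$ is self-adjoint, the
two equations and Eq.~(\ref{res}) yield
\[
\frac{dD}{d\tau}\le C\eta D+o(\eta^{3/2}).
\]
Gronwall's inequality gives $D=o(\eta^{1/2})$ for $\tau\le S/\eta$. Equation (\ref{agmon}) then
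gives $\|w\|_\infty=o(1)$. The bound $M$ is therefore never reached, and Theorem \ref{approx} is
proved.

\section{CONCLUSION}

We have proved that the GP equation with an oscillating Gaussian potential produces dipoles of
alternating impulse from the ground state, for every repulsive interaction and every harmonic trap
driven along its weak axis. Equations (\ref{kc})--(\ref{vcphys}) give the frequency-dependent
critical velocity and the nucleation time without fitted parameters. Since the Mach number tends to
zero, there is no positive critical Mach number common to all oscillating Gaussian potentials, even
for a fixed trap and a fixed number of atoms. In a circular trap we have also established the
periodic conversion between dipoles and dark solitons.

These results concern wide and very high potentials, frequencies near the first radial resonance,
and times of order $1/\eta$ periods. The vortex cores are elongated along the condensate. We have
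not shown that the dipoles survive removal of the potential, or that a subcritical drive leaves the
bulk free of vortices forever. A proof of shedding by a narrow potential at a finite fraction of
the sound speed remains open.

\end{document}
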